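\documentclass{article}

\usepackage{amssymb}

\newcommand{\proof}{{\bf Proof:  }}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\parindent0pt
\title{\bf Quiver moduli and tree modules for some non-Schur roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}We construct indecomposable tree modules for the dimension vectors of indecomposable extensions of a stable quiver representation by a directed one, using two filtrations and a valuative criterion. This proves Ringel's conjecture on the existence of tree modules for several classes of roots which need not be Schur roots. The general conjecture remains open.\end{abstract}

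\section{Introduction}\label{s1}

In \cite[Problem 9]{RComb}, C. M. Ringel asks whether every positive root of a quiver is the dimension vector of an indecomposable tree module. Such a module is given by matrices with the least number of non-zero entries that indecomposability allows.\\[1ex]
The answer is positive for real Schur roots \cite{RExc}, for generalized Kronecker quivers \cite{WKron}, for the real roots of a family of quivers with three vertices \cite{Wie}, and for imaginary Schur roots and isotropic roots \cite{WTree}. Further roots are reached in \cite{WRec}, and normal forms around tree modules are studied in \cite{KW}. The recursive constructions in these papers glue smaller tree modules, and need certain homomorphism spaces between the pieces to vanish. Two difficulties arise for a non-Schur root. Tree modules are special points of their families, so they need not inherit such a vanishing from general representations. Moreover, indecomposability is not an open condition.\\[1ex]
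We do not answer Ringel's question in general. Our main result, Theorem \ref{main}, overcomes both difficulties whenever some indecomposable representation of the given dimension vector is an extension of a stable representation by a directed one of larger slope, provided stability and semistability agree for the quotient. Rigid representations and all representations of Dynkin quivers are directed. The extension is not assumed to be generic, and no tree modules are needed as input. We obtain tree modules for
\begin{itemize}
\item the roots with a semistable indecomposable representation on a wall of Dynkin type, under a coprimality condition (Corollary \ref{wall}), and thus for whole orbits of the corresponding Weyl group (Corollary \ref{orbit}),
\item all roots having coefficient one at a vertex whose removal leaves a union of Dynkin quivers and quivers of type $\widetilde{A}$ (Corollary \ref{thin}).
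\end{itemize}
To our knowledge, neither class is covered by the results quoted above.\\[1ex]
The proof uses two filtrations. They turn the absence of certain direct summands into an open condition on a coordinate subspace of the representation variety. For an extremal choice of the filtrations, the resulting open set satisfies the existence part of the valuative criterion of properness. Gaussian elimination on such a set cannot produce a parameter, so it ends in a tree.\\[2ex]
Section \ref{s2} fixes notation. In Section \ref{s3}, we construct the two filtrations and the open set. Section \ref{s4} contains the valuative criterion for the existence of tree modules, the main theorem, and its application to walls. Section \ref{s5} translates the hypotheses into conditions on dimension vectors. In Section \ref{s6}, we give examples and show where the method stops.

\section{Quiver representations and tree modules}\label{s2}

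We collect the notions used below. We work over ${\bf C}$, and $Q$ denotes a finite quiver without oriented cycles unless stated otherwise.

\subsection{Representations}\label{s21}

For a dimension vector ${\bf d}$, we fix vector spaces $V_i$ of dimension $d_i$. The group $G_{\bf d}=\prod_i{\rm GL}(V_i)$ acts on
$$R_{\bf d}=\bigoplus_{\alpha:i\rightarrow j}\Hom(V_i,V_j),$$
and we identify points of $R_{\bf d}$ with representations. We write $\hom$ for $\dim\Hom$. The Euler form
$$\langle X,Y\rangle=\hom(X,Y)-\dim\Ext^1(X,Y)$$
depends only on the dimension vectors; its symmetrization is denoted by $(\_,\_)$. The functor $\Ext^1$ is right exact in each variable. By \cite{Kac}, the dimension vectors of the indecomposable representations are the positive roots.\\[1ex]
Bases of the $V_i$ give a basis of $R_{\bf d}$ consisting of elementary matrices. A coordinate subspace is the span of some of them. The coefficient quiver of $x\in R_{\bf d}$ has the basis vectors of the $V_i$ as vertices, and one arrow for each non-zero entry of $x$. A representation is a tree module if its coefficient quiver is a tree for some choice of bases. Every coefficient quiver of an indecomposable representation is connected.

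\subsection{Stability}\label{s22}

Let $\Theta$ be an integral linear form on dimension vectors. A representation $X$ is $\Theta$-semistable if $\Theta(X)=0$ and $\Theta(W)\leq 0$ for all subrepresentations $W$. It is $\Theta$-stable if it is non-zero and these inequalities are strict for $0\not=W\not=X$. Both conditions are open. The semistable representations form an abelian subcategory closed under extensions, whose simple objects are the stable ones.\\[1ex]
By \cite{King}, a point $x$ is semistable if and only if $f(x)\not=0$ for some polynomial function $f$ satisfying
$$f(gx)=\prod_i\det(g_i)^{-n\Theta_i}f(x)$$
for some $n\geq 1$.\\[1ex]
We put $\mathcal{O}={\bf C}[[t]]$ and $K={\bf C}((t))$. Every finite extension of $K$ is obtained by adjoining a root of $t$, and we keep the same notation after making one. We need the following form of semistable reduction, going back to \cite{Langton}.

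\begin{lemma}\label{langton} Every semistable $x\in R_{\bf d}(K)$ is $G_{\bf d}(K)$-conjugate to a point of $R_{\bf d}(\mathcal{O})$ with semistable reduction.
\end{lemma}

\proof Since $Q$ has no oriented cycles, rescaling the $V_i$ makes $x$ integral. Choose $f$ as above with $f(x)\not=0$, and an integral conjugate of $x$ for which the valuation of $f(x)$ is minimal. Let $W$ be a subrepresentation of its reduction. Let $g$ act by $t$ on $W$ and by $1$ on a complement. Then $gx$ is integral and $f(gx)=t^{-n\Theta(W)}f(x)$. Hence $\Theta(W)\leq 0$.

\subsection{Directed representations}\label{s23}

\begin{definition} A representation $U$ is called directed if its pairwise non-isomorphic indecomposable summands can be numbered $E_1,\ldots,E_s$ in such a way that $\End(E_k)={\bf C}$ and
$$\Hom(E_l,E_k)=0\mbox{ for }k<l,\qquad\Ext^1(E_k,E_l)=0\mbox{ for }k\leq l.$$
\end{definition}

Preprojective and preinjective representations are directed, using the order given by the Auslander-Reiten quiver. In particular, so is every representation of a Dynkin quiver. Representations without self-extensions are directed by \cite[Section 4]{HR}.

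\section{Construction of families of indecomposables}\label{s3}

In this section, we embed an indecomposable extension into a family of indecomposables which is open in a coordinate subspace. We fix a representation $U$, a dimension vector ${\bf b}\not=0$ and a linear form $\Theta$ such that:
\begin{enumerate}
\item[(A)] $U$ is directed, with indecomposable summands $E_1,\ldots,E_s$,
\item[(B)] $\Theta({\bf b})=0$, and every $\Theta$-semistable representation of dimension vector ${\bf b}$ is $\Theta$-stable,
\item[(C)] $\Theta(W)>0$ for every non-zero factor representation $W$ of $U$.
\end{enumerate}
Put ${\bf d}={\bf b}+{\bf dim}\,U$. A representation $X$ of dimension vector ${\bf d}$ is called admissible if there is an exact sequence
$$0\rightarrow U\rightarrow X\rightarrow B\rightarrow 0$$
with $B$ stable. We then view $U$ as a subrepresentation of $X$.

\begin{lemma}\label{summand} If an admissible representation $X$ is decomposable, then $X=Z\oplus X'$ for some $0\not=Z\subset U$, and $U=Z\oplus(U\cap X')$. Thus $X$ is indecomposable if and only if no $E_k$ is a direct summand of $X$.
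\end{lemma}

\proof We have $\Hom(U,B)=0$ by (C), so every endomorphism of $X$ preserves $U$. A decomposition of $X$ therefore induces decompositions of $U$ and of $B$. As $B$ is indecomposable, one of the two summands lies in $U$. For the last statement, note also that $X\not\simeq E_k$ because ${\bf b}\not=0$.

\begin{definition} A separating pair on $X$ consists of two chains of subrepresentations $F_1\supset\ldots\supset F_s$ and $F'_1\supset\ldots\supset F'_s$ such that, for all $k$:
\begin{enumerate}
\item $F_k\subset F'_k$,
\item $\hom(E_k,X)=\langle E_k,F_k\rangle$ and $\hom(X,E_k)=\langle X/F'_k,E_k\rangle$.
\end{enumerate}
\end{definition}

Single filtrations attached to a directed ordering of indecomposables were used in \cite{RDes} to desingularize orbit closures of Dynkin quivers.\\[1ex]
For arbitrary subrepresentations $F_k$ and $F'_k$ of $X$, we have
\begin{equation}\label{ineq}
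\begin{array}{ccccc}
\hom(E_k,X)&\geq&\hom(E_k,F_k)&\geq&\langle E_k,F_k\rangle,\\
\hom(X,E_k)&\geq&\hom(X/F'_k,E_k)&\geq&\langle X/F'_k,E_k\rangle.
\end{array}
\end{equation}
The second condition of the definition says that all these are equalities.

\begin{lemma}\label{pair} A representation $X$ admits a separating pair if and only if no $E_k$ is a direct summand of $X$.
\end{lemma}

\proof Since $\End(E_k)={\bf C}$, the representation $E_k$ is a direct summand of $X$ if and only if some composition $E_k\rightarrow X\rightarrow E_k$ is non-zero.\\[1ex]
Suppose that a separating pair is given. Equality in (\ref{ineq}) shows that every map $E_k\rightarrow X$ has image in $F_k$, and that every map $X\rightarrow E_k$ vanishes on $F'_k$. Since $F_k\subset F'_k$, all such compositions vanish.\\[1ex]
Conversely, suppose that they vanish. Let $F_k$ be the sum of the images of all maps $E_l\rightarrow X$ with $l\geq k$. Let $F'_k$ be the intersection of the kernels of all maps $X\rightarrow E_m$ with $m\leq k$. A composition $E_l\rightarrow X\rightarrow E_m$ with $l\geq k\geq m$ vanishes by directedness if $l>m$, and by assumption if $l=m$. Thus $F_k\subset F'_k$.\\[1ex]
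The representation $F_k$ is a factor of a direct sum of $E_l$ with $l\geq k$. Right exactness gives $\Ext^1(E_k,F_k)=0$, and hence
$$\hom(E_k,X)=\hom(E_k,F_k)=\langle E_k,F_k\rangle.$$
Similarly, $X/F'_k$ embeds into a direct sum of $E_m$ with $m\leq k$. Thus $\Ext^1(X/F'_k,E_k)=0$, which gives the other equality.\\[2ex]
Now let $X\in R_{\bf d}$ be admissible with a separating pair $(F,F')$. We regard $F$ and $F'$ as chains of graded subspaces of $V=\bigoplus_iV_i$. Let $L\subset R_{\bf d}$ be the subspace of all representations for which every $F_k$ and every $F'_k$ is a subrepresentation. Let $H\subset G_{\bf d}$ be the stabilizer of both chains. We define
$$Y=\{X'\in L\, :\, X'\mbox{ is admissible and }(F,F')\mbox{ is a separating pair on }X'\}.$$
Two chains of subspaces of a vector space admit a common adapted basis. We choose such a basis in each $V_i$. Then $L$ is a coordinate subspace, and $H$ contains the diagonal torus. Moreover, $H$ is connected, being the group of units of an algebra.

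\begin{proposition}\label{open} The set $Y$ is a non-empty $H$-stable open subset of $L$, and all its points are indecomposable.
\end{proposition}

\proof It contains $X$, and it is $H$-stable by definition. Its points are indecomposable by Lemmas \ref{summand} and \ref{pair}.\\[1ex]
The right hand sides of (\ref{ineq}) are constant on $L$, and the left hand sides are upper semicontinuous. Thus the set $L^\circ$ where $(F,F')$ is separating is open in $L$. On $L^\circ$, the function $\hom(U,\_)$ is constant, so the pairs $(X',\iota)$ with $X'\in L^\circ$ and $\iota\in\Hom(U,X')$ form a vector bundle over $L^\circ$. The pairs for which $\iota$ is injective with stable cokernel form an open subset of this bundle. Its image is $Y$, which is therefore open.

\section{Existence of tree modules}\label{s4}

We first give a criterion for an open subset of a coordinate subspace to contain a forest. We then verify it for an extremal choice of the separating pair.

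\subsection{A valuative criterion}\label{s41}

Fix bases of the $V_i$, and let $T\subset G_{\bf d}$ be the diagonal torus. Let $H\subset G_{\bf d}$ be a closed connected subgroup containing $T$, and let $L\subset R_{\bf d}$ be an $H$-stable coordinate subspace. We call an $H$-stable open subset $Y\subset L$ complete modulo $H$ if, for every $x\in Y(K)$, there exists $g\in H(K)$ with $gx\in Y(\mathcal{O})$, possibly after a finite extension of $K$.

\begin{theorem}\label{forest} If $Y$ is non-empty and complete modulo $H$, then it contains a point whose coefficient quiver is a forest, with all non-zero entries equal to $1$.
\end{theorem}

The proof is a variant of Belitskii's reduction algorithm \cite{Bel}; the forest formed by the entries normalized to $1$ in that algorithm is studied in \cite{XZ}. We use completeness to exclude the steps producing a parameter.\\[1ex]
\proof Let $P=TN$ be a Borel subgroup of $H$ containing $T$, with unipotent radical $N$. Since $H/P$ is projective, we have $H(K)=H(\mathcal{O})P(K)$. Thus $Y$ is complete modulo $P$.\\[1ex]
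Choose a cocharacter of $T$ having positive weights on the Lie algebra of $N$. Order the elementary matrices $e_1,\ldots,e_n$ spanning $L$ by increasing weight. Then the span $L_j$ of $e_{j+1},\ldots,e_n$ is $P$-stable for every $j$.\\[1ex]
We construct vectors $v_0=0,v_1,\ldots,v_n$ with $v_j=v_{j-1}$ or $v_j=v_{j-1}+e_j$. Write $A_j=v_j+L_j$, let $P_j\subset P$ be the stabilizer of $A_j$, and let $T_j\subset T$ be the stabilizer of $v_j$. We require:
\begin{enumerate}
\item the coefficient quiver of $v_j$ is a forest,
\item $Y\cap PA_j$ is non-empty and closed in $Y$,
\item $P_j=T_j(P_j\cap N)$.
\end{enumerate}
These conditions hold for $j=0$. Assume them for $j-1$.\\[1ex]
The set $PA_{j-1}$ is the preimage of a $P$-orbit in $L/L_{j-1}$, so
$$PA_{j-1}\simeq P\times^{P_{j-1}}A_{j-1}.$$
In particular, $Y\cap A_{j-1}$ is a non-empty open subset of $A_{j-1}$. Let $z$ be the coefficient of $e_j$, viewed as a function on $A_{j-1}$, and let $\chi$ be the $T$-weight of $e_j$. The group $T_{j-1}$ acts on the line $A_{j-1}/L_j$ by multiplying $z$ by $\chi$. The unipotent group $P_{j-1}\cap N$ acts on it by translations, and thus either transitively or trivially. There are three cases.\\[1ex]
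Suppose first that $P_{j-1}\cap N$ acts transitively. We put $v_j=v_{j-1}$. Then $PA_j=PA_{j-1}$. Since $T_j=T_{j-1}\subset P_j\subset P_{j-1}$, the third condition is preserved as well.\\[1ex]
Suppose next that it acts trivially and that $z$ has a zero on $Y\cap A_{j-1}$. Again we put $v_j=v_{j-1}$. Then $A_j$ meets $Y$, and it is a closed $P_{j-1}$-stable subset of $A_{j-1}$. Thus $PA_j$ is closed in $PA_{j-1}$, and all conditions are preserved.\\[1ex]
Suppose finally that it acts trivially and that $z$ has no zero on $Y\cap A_{j-1}$. We claim that $\chi$ is non-trivial on $T_{j-1}$. Otherwise $z$ is $P_{j-1}$-invariant, and extends to a $P$-invariant regular function without zeroes on $Y\cap PA_{j-1}$. Choose $w\in L_j$ such that the line $v_{j-1}+{\bf C}e_j+w$ meets $Y$. Then
$$x=v_{j-1}+te_j+w$$
belongs to $Y(K)$. By completeness, some $P$-conjugate of $x$ is an integral point of $Y$, over a finite extension of $K$. This point factors through the closed subset $Y\cap PA_{j-1}$, and $z$ takes the value $t$ on it. Thus $z$ vanishes at its reduction, a contradiction.\\[1ex]
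The torus $T_{j-1}$ consists of the diagonal matrices which are constant on the components of the coefficient quiver of $v_{j-1}$. By the claim, $e_j$ joins two different components. So the coefficient quiver of $v_j=v_{j-1}+e_j$ is a forest. The torus $T_{j-1}$ acts transitively on the non-zero values of $z$, whence $Y\cap PA_j=Y\cap PA_{j-1}$. Finally, $P_j$ is the stabilizer of the point $z=1$ in $P_{j-1}$, which equals $T_j(P_{j-1}\cap N)$.\\[1ex]
This completes the induction. Since $A_n=\{v_n\}$, the point $v_n$ belongs to $Y$.

\subsection{Main theorem}\label{s42}

We return to the assumptions (A), (B) and (C). The next lemma adapts to admissible representations the argument of Thompson \cite{Thompson} and Ribet \cite{Ribet} for finding lattices with indecomposable reduction.

\begin{lemma}\label{lattice} Let $x\in R_{\bf d}(K)$ be indecomposable, and an extension of a semistable representation by $U\otimes K$. Then $x$ is $G_{\bf d}(K)$-conjugate to an integral point whose reduction is admissible and indecomposable.
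\end{lemma}

\proof By Lemma \ref{langton} and (B), the point $x$ is conjugate to a block matrix
$$\left[\begin{array}{cc}u&\xi\\ 0&\beta\end{array}\right],$$
where $u$ is constant and represents $U$, and $\beta$ is integral with stable reduction. Rescaling $U$, we can assume $\xi$ to be integral. Among all conjugates of this form, we choose one for which the reduction $X_0$ has an endomorphism ring of minimal dimension.\\[1ex]
Suppose that $X_0$ is decomposable. Write $X_0=Z\oplus X'$ and $U=Z\oplus U'$ with $U'=U\cap X'$, as in Lemma \ref{summand}. With respect to the decomposition $V=Z\oplus X'$ of graded vector spaces, we have
$$x=\left[\begin{array}{cc}a&c\\ 0&y\end{array}\right].$$
Here $a$ is constant, $y$ preserves $U'$ and is constant on it, and $c$ vanishes on $U'$. Moreover, $c$ is divisible by $t^m$ for some $m\geq 1$. The reduction $\overline{c}$ of $t^{-m}c$ defines a class in $\Ext^1(X',Z)$.\\[1ex]
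Assume that this class is zero. Then $\overline{c}=a\gamma-\gamma\overline{y}$ for a graded linear map $\gamma:X'\rightarrow Z$, where $\overline{y}$ is the reduction of $y$. Conjugation by $1+t^m\gamma$ replaces $c$ by $c+t^m(\gamma y-a\gamma)$, which is divisible by $t^{m+1}$. It still vanishes on $U'$, since $y$ and $\overline{y}$ agree there. If this step could be repeated indefinitely, the conjugating elements would converge $t$-adically and split $Z\otimes K$ off $x$. Thus we can assume that the class of $\overline{c}$ is non-zero.\\[1ex]
Now rescale $Z$ by $t^{-m}$. This replaces $c$ by $t^{-m}c$ and changes neither $u$ nor $\beta$. The new reduction $X_1$ is a non-split extension of $X'$ by $Z$. It degenerates to $X_0$, and it is not isomorphic to $X_0$ since $\hom(X',X_1)<\hom(X',X_0)$. Hence $\dim\End(X_1)<\dim\End(X_0)$, contradicting minimality.

\begin{theorem}\label{main} Let $U$, ${\bf b}$ and $\Theta$ satisfy {\rm (A)}, {\rm (B)} and {\rm (C)}. Assume that there exists an exact sequence
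$$0\rightarrow U\rightarrow X\rightarrow B\rightarrow 0$$
with $X$ indecomposable and $B$ a $\Theta$-stable representation of dimension vector ${\bf b}$. Then there exists such a sequence in which $X$ is an indecomposable tree module.
\end{theorem}

\proof Consider the triples $(X,F,F')$ consisting of an admissible representation and a separating pair on it. Such triples exist by Lemmas \ref{summand} and \ref{pair}. We attach to them the bounded non-negative integers
$$h(X)=\sum_k\left(\hom(E_k,X)+\hom(X,E_k)\right),\qquad r(F,F')=\sum_{k,l}\dim(F_k\cap F'_l).$$
Choose a triple for which $(h,r)$ is lexicographically maximal. Let $L$, $H$ and $Y$ be as in Proposition \ref{open}. We claim that $Y$ is complete modulo $H$.\\[1ex]
Let $x\in Y(K)$. It lifts to the open subset of the vector bundle considered in the proof of Proposition \ref{open}, so it is an extension of a stable representation by $U\otimes K$. It is indecomposable, since the arguments of Lemmas \ref{summand} and \ref{pair} apply over $K$. By Lemma \ref{lattice}, there is $g\in G_{\bf d}(K)$ such that $gx$ is integral, with admissible indecomposable reduction $X_0$.\\[1ex]
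The chains $gF$ and $gF'$ extend to $\mathcal{O}$-points of the respective flag varieties. Their reductions $\overline{F}$ and $\overline{F}'$ are chains of subrepresentations of $X_0$. They have the same dimension vectors as $F$ and $F'$, and $\overline{F}_k\subset\overline{F}'_k$. By (\ref{ineq}), we have
$$\hom(E_k,X_0)\geq\hom(E_k,X),\qquad\hom(X_0,E_k)\geq\hom(X,E_k)$$
for all $k$. On the other hand, $X_0$ admits some separating pair, so $h(X_0)\leq h(X)$ by maximality. Thus all these inequalities are equalities, and $(\overline{F},\overline{F}')$ is itself a separating pair on $X_0$.\\[1ex]
By semicontinuity, at every vertex of $Q$ the dimension of $\overline{F}_k\cap\overline{F}'_l$ is at least that of $F_k\cap F'_l$. By maximality of $r$, these dimensions agree. They determine the relative position of two chains, so $(\overline{F},\overline{F}')$ lies in the orbit $G_{\bf d}/H$ of $(F,F')$. Hence $(gF,gF')$ is an $\mathcal{O}$-point of this orbit. As $G_{\bf d}\rightarrow G_{\bf d}/H$ is smooth, it lifts to some $g'\in G_{\bf d}(\mathcal{O})$.\\[1ex]
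Then $g'^{-1}g\in H(K)$. The point $g'^{-1}gx$ belongs to $L(\mathcal{O})$, and its reduction is admissible with separating pair $(F,F')$. Thus it belongs to $Y(\mathcal{O})$, which proves the claim.\\[1ex]
By Theorem \ref{forest}, the set $Y$ contains a point whose coefficient quiver is a forest. This point is admissible and indecomposable, so the forest is a tree.\\[2ex]
Passing to the opposite quiver gives the dual statement, with a stable subrepresentation and a directed factor.

\subsection{Consequences}\label{s43}

Let $\Theta({\bf d})=0$. Let $S_1,\ldots,S_r$ be pairwise non-isomorphic $\Theta$-stable representations, of dimension vectors ${\bf s}_1,\ldots,{\bf s}_r$. Let $\Gamma$ be the quiver with $\dim\Ext^1(S_j,S_k)$ arrows from $j$ to $k$. We call the $S_j$ a Dynkin system if $\Gamma$ is a disjoint union of Dynkin quivers; in particular, $\Gamma$ then has no loops. By Ringel's simplification \cite{RSpec,DX}, the category $\mathcal{A}$ of representations filtered by the $S_j$ is then equivalent to the category of representations of $\Gamma$. Since $\mathcal{A}$ is full and closed under extensions, all its objects are directed.\\[1ex]
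We call ${\bf d}$ coprime modulo $\mathcal{A}$ if every $\Theta$-semistable representation of dimension vector ${\bf d}$ has exactly one stable composition factor outside $\mathcal{A}$, counted with multiplicity.

\begin{lemma}\label{span} A non-trivial non-negative linear combination of dimension vectors of $\Theta$-stable representations outside $\mathcal{A}$ does not lie in the linear span of the ${\bf s}_j$.
\end{lemma}

\proof There are no non-zero maps between non-isomorphic stable representations, so such a combination ${\bf y}$ satisfies $({\bf y},{\bf s}_j)\leq 0$ for all $j$. The matrix of the $({\bf s}_j,{\bf s}_k)$ is a Cartan matrix of finite type, whose inverse has non-negative entries. Thus ${\bf y}=\sum_jc_j{\bf s}_j$ would force $c_j\leq 0$ for all $j$, which is impossible.

\begin{corollary}\label{wall} Let ${\bf d}$ be coprime modulo $\mathcal{A}$, and let $X$ be a $\Theta$-semistable indecomposable representation of dimension vector ${\bf d}$. Then there is a $\Theta$-semistable indecomposable tree module of dimension vector ${\bf d}$ whose largest subrepresentation in $\mathcal{A}$ is isomorphic to that of $X$.
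\end{corollary}

\proof Let $U$ be the largest subrepresentation of $X$ in $\mathcal{A}$. Put $B=X/U$ and ${\bf b}={\bf dim}\,B$. The ${\bf s}_j$ are linearly independent, their Gram matrix being invertible, and ${\bf b}$ is not in their span by Lemma \ref{span}. So there is an integral linear form $\eta$ with $\eta({\bf b})=0$ and $\eta({\bf s}_j)>0$ for all $j$. As in \cite[Theorem 5.1]{RSmall}, we deform the stability to
$$\Theta'=C\Theta+\eta,$$
where the integer $C$ exceeds $|\eta({\bf e})|$ for all $0\leq{\bf e}\leq{\bf d}$. For these ${\bf e}$, the numbers $\Theta'({\bf e})$ and $\Theta({\bf e})$ have the same sign unless $\Theta({\bf e})=0$. We check the hypotheses of Theorem \ref{main} for $\Theta'$.\\[1ex]
Condition (A) holds since $U\in\mathcal{A}$. A non-zero factor $W$ of $U$ either satisfies $\Theta(W)>0$ or belongs to $\mathcal{A}$. In both cases $\Theta'(W)>0$, which is (C).\\[1ex]
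Let $B'$ be any $\Theta$-semistable representation of dimension vector ${\bf b}$. It has exactly one stable factor outside $\mathcal{A}$, because $B'\oplus U$ does. Let $W$ be a proper non-zero subrepresentation with $\Theta(W)=0$. Then either $W\in\mathcal{A}$ and $\Theta'(W)>0$, or $B'/W\in\mathcal{A}$ and $\Theta'(W)<0$. Since $\Theta'$-semistability implies $\Theta$-semistability in dimension ${\bf b}$, this gives (B). It also shows that $B'$ is $\Theta'$-stable if and only if it has no non-zero subrepresentation in $\mathcal{A}$.\\[1ex]
In particular, $B$ is $\Theta'$-stable. The tree module provided by Theorem \ref{main} is an extension of a $\Theta'$-stable representation by $U$, and thus has the required properties.

\section{Numerical aspects}\label{s5}

We now express the hypotheses of Corollary \ref{wall} through dimension vectors. We keep the Dynkin system $S_1,\ldots,S_r$ and put $\Lambda_{\mathcal{A}}=\sum_j{\bf Z}{\bf s}_j$.

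\begin{proposition}\label{lat} Assume that ${\bf d}\not\in{\bf Q}\Lambda_{\mathcal{A}}$, and that every dimension vector ${\bf e}\leq{\bf d}$ with $\Theta({\bf e})=0$ lies in ${\bf Z}{\bf d}+\Lambda_{\mathcal{A}}$. Then ${\bf d}$ is coprime modulo $\mathcal{A}$.
\end{proposition}

\proof Consider the stable factors outside $\mathcal{A}$ of a semistable representation of dimension vector ${\bf d}$. Their dimension vectors are congruent to $c_1{\bf d},\ldots,c_m{\bf d}$ modulo $\Lambda_{\mathcal{A}}$, for integers $c_k$ with sum $1$. By Lemma \ref{span}, no $c_k$ is zero, and no two have opposite signs. Hence $m=1$.\\[2ex]
Let ${\bf y}$ be the dimension vector of a stable representation outside $\mathcal{A}$. Let $\Gamma_{\bf y}$ be the graph obtained from $\Gamma$ by adding a vertex $\infty$, joined to each vertex $j$ by $-({\bf y},{\bf s}_j)$ edges.

\begin{proposition}\label{local} Let ${\bf d}$ be coprime modulo $\mathcal{A}$. There is a $\Theta$-semistable indecomposable tree module of dimension vector ${\bf d}$ if and only if ${\bf d}={\bf y}+\sum_ja_j{\bf s}_j$, where ${\bf y}$ is the dimension vector of a stable representation outside $\mathcal{A}$ and $\infty+\sum_ja_jj$ is a root of $\Gamma_{\bf y}$.
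\end{proposition}

\proof By Corollary \ref{wall}, we only have to decide when a semistable indecomposable representation exists. Let $S$ be stable of dimension vector ${\bf y}$, not in $\mathcal{A}$. By \cite{RSpec,DX}, the representations filtered by $S,S_1,\ldots,S_r$ correspond to the nilpotent representations of the $\Ext$-quiver of these objects. If $S$ occurs once, the loops at its vertex act by zero. Deleting them leaves a quiver with underlying graph $\Gamma_{\bf y}$. So the condition is necessary by Kac's theorem.\\[1ex]
Conversely, every root of a quiver without loops lifts to a root of its universal cover \cite[Section 2.5]{WRec}; this statement depends only on the underlying graph. The push-down of a finite-dimensional indecomposable representation of the cover is nilpotent, and it is indecomposable by \cite[Lemma 3.5]{Gab}. This gives sufficiency.

\begin{corollary}\label{orbit} Let ${\bf y}\not\in{\bf Q}\Lambda_{\mathcal{A}}$ be the dimension vector of a $\Theta$-stable representation. Let $w$ belong to the group generated by the reflections in the ${\bf s}_j$. Assume that every dimension vector ${\bf e}\leq w{\bf y}$ with $\Theta({\bf e})=0$ lies in ${\bf Z}{\bf y}+\Lambda_{\mathcal{A}}$. Then $w{\bf y}$ is the dimension vector of an indecomposable tree module.
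\end{corollary}

\proof Proposition \ref{lat} applies to ${\bf d}=w{\bf y}$. The reflection in ${\bf s}_j$ corresponds to the simple reflection of $\Gamma_{\bf y}$ at $j$. Thus $w{\bf y}$ corresponds to a root of $\Gamma_{\bf y}$, and Proposition \ref{local} applies.\\[1ex]
In contrast to the gluing functors of \cite{WRec}, these statements do not require a $\Theta$-stable tree module of dimension vector ${\bf y}$. The stable factor of the tree module that we obtain may have a different dimension vector.

\section{Examples}\label{s6}

We apply the results to two classes of roots, and then discuss the limits of the method.

\subsection{Roots with a coefficient one}\label{s61}

\begin{corollary}\label{thin} Let $Q$ be a finite quiver without loops, possibly with oriented cycles. Let $i$ be a vertex such that every component of $Q\setminus\{i\}$ is a Dynkin quiver or of type $\widetilde{A}$. Then every root ${\bf d}$ with $d_i=1$ is the dimension vector of an indecomposable tree module.
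\end{corollary}

\proof Assume first that $Q$ has no oriented cycles and that all the components are Dynkin. Take $\Theta=0$. The simple representations at the vertices other than $i$ form a Dynkin system, and ${\bf d}$ is coprime modulo $\mathcal{A}$ since $d_i=1$. Every representation is semistable, so Kac's theorem and Corollary \ref{wall} give the claim.\\[1ex]
In general, lift ${\bf d}$ to a root of the universal cover, as in the proof of Proposition \ref{local}. Its support is a finite tree containing exactly one vertex over $i$. The components of the complement of this vertex are finite connected subgraphs of universal covers of components of $Q\setminus\{i\}$. They are therefore Dynkin, and the first case applies. The push-down of the resulting tree module is an indecomposable tree module.\\[1ex]
For instance, attach one further vertex $i$ to the branch vertex of $E_8$. Give the vertices of $E_8$ the coefficients of the fundamental weight $\omega$ of the branch vertex, written in the basis of simple roots. Since $(\omega,\omega)=30$, we obtain a root with $1-\langle{\bf d},{\bf d}\rangle=15$. The corollary treats this root and all other roots with $d_i=1$, in every orientation.

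\subsection{Subspace quivers}\label{s62}

Let $Q$ have sources $1,\ldots,m$, each joined by one arrow to a sink $0$. Let ${\bf y}$ have coefficient $n\geq 2$ at the sink and coefficient $1$ at every source. For a subset $I\subset\{1,\ldots,m\}$ with $2\leq|I|\leq m-n$, let $S$ be the indecomposable representation with one-dimensional spaces at the vertices in $I\cup\{0\}$ and zero spaces elsewhere. Denote its dimension vector by ${\bf s}$.\\[1ex]
Choose rational numbers $0<\theta_k<1$ with $\sum_k\theta_k=n$ and $\sum_{k\in I}\theta_k=1$, and otherwise general. Let $\Theta$ be a positive integral multiple of the form ${\bf e}\mapsto\sum_k\theta_ke_k-e_0$. Then $S$ is stable and has no self-extensions, and a general configuration of $m$ points in ${\bf P}^{n-1}$ is stable. We have
$$\langle{\bf y},{\bf s}\rangle=n+|I|-m,\qquad\langle{\bf s},{\bf y}\rangle=n+|I|-n|I|.$$
By Propositions \ref{lat} and \ref{local}, there is a semistable indecomposable tree module of dimension vector ${\bf d}={\bf y}+a{\bf s}$ for all
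$$0\leq a\leq (n-2)|I|+m-2n.$$
Suppose that $a$ exceeds both $m-n-|I|$ and $n|I|-n-|I|$. Then $\langle{\bf d},{\bf s}\rangle$ and $\langle{\bf s},{\bf d}\rangle$ are positive. Every semistable representation of dimension vector ${\bf d}$ thus has $S$ both as a subrepresentation and as a factor, so ${\bf d}$ is not a Schur root.

\subsection{Counterexamples and limitations}\label{s63}

Completeness cannot be dropped from Theorem \ref{forest}. Four pairwise distinct lines in a plane form an open family of indecomposables of the four subspace quiver. In a tree module of this dimension vector, three of the four lines are coordinate axes, so two of them coincide. The family therefore contains no tree module.\\[1ex]
The set $Y$ cannot be replaced by an open set of extensions. Consider the quiver with arrows $i\rightarrow j$, $i\rightarrow k$ and $j\rightarrow k$, and the root with $d_i=d_k=1$ and $d_j=2$. Let $U$ be the representation supported on $j$ and $k$ given by a surjection ${\bf C}^2\rightarrow{\bf C}$. An extension of the simple representation at $i$ by $U$ is indecomposable if and only if both arrows starting in $i$ are non-zero and the path $i\rightarrow j\rightarrow k$ acts by zero. The general extension is thus decomposable. The second filtration of a separating pair imposes the missing equation.\\[1ex]
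Finally, Lemma \ref{pair} only excludes direct summands from a directed list, and the stable factor is needed to exclude all others. We do not claim that every root meets the hypotheses of Theorem \ref{main} or of its dual. Ringel's question for the remaining roots is not settled here. Neither is his further prediction that an imaginary root carries more than one indecomposable tree module.

\end{document}
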